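\documentclass[aps,prl,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\kt}[1]{\left|#1\right\rangle}
\newcommand{\avg}[1]{\left\langle#1\right\rangle}
\newcommand{\gmax}{\gamma_{\mathrm{max}}}
\newcommand{\gopt}{\gamma_{\mathrm{opt}}}

\begin{document}
\title{Cavity Rydberg Polaritons Protected from Inhomogeneous Broadening to Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that continuous dressing can suppress the inhomogeneous loss of a cavity Rydberg polariton to any order.
With one Rydberg level, the loss is quadratic in the spread $\Delta$ of the level shifts.
We construct ladders of $L$ levels, all of which shift but not all in the same direction, that reduce it to order $\Delta^{2L}$.
We prove that no time-independent dressing of $L$ such levels reaches a higher order, and we find the best order for every set of nonzero sensitivities.
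For balanced sensitivities, we also derive asymptotically matching upper and lower bounds on the smallest loss at a given drive strength, which falls exponentially with $L$.
These results offer a route to long-lived polaritons in highly polarizable Rydberg states.
\end{abstract}

\maketitle

A photon stored in a cavity can acquire both a longer lifetime and strong interactions by mixing with a Rydberg excitation of an atomic gas. Electromagnetically induced transparency (EIT) provides this mixing in the form of a dark state polariton~\cite{flei2000,luki1998}. Cavity Rydberg polaritons, characterized by Ningyuan \emph{et al.}~\cite{ning2016}, have since been made to blockade one another~\cite{jia2018} and to form Laughlin states~\cite{clar2020}. The large orbits responsible for the interactions also make the atoms sensitive to stray electric fields, which current experiments must carefully compensate~\cite{palm2026}. Reference~\cite{ning2016} found that a spread $\gamma_b$ of Rydberg energies causes loss only at second order, at a rate $s_b\gamma_b^2\Gamma/\Omega^2$. Here $\Gamma$ is the intermediate state linewidth, $\Omega$ is the control Rabi frequency, and simulations gave $s_b\approx4$. Later theory retains this quadratic law~\cite{geor2019}, which is related to cavity protection in spin ensembles~\cite{kuru2011,dini2011}.

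The shifts themselves can be reduced by admixing a level that moves in the opposite direction. Microwave dressing lowers the Rydberg polarizability~\cite{boot2018,boho2023}, and a two-tone scheme was found numerically to cancel the first two orders in the squared field~\cite{boot2018}. Closest to the present work, Finkelstein \emph{et al.}~\cite{fink2021} protected a collective excitation with one or two dressing tones, leaving a residual energy quadratic or cubic in the bare shift. A cubic residual corresponds to sixth-order loss in the law above. Spin-1 schemes reach fourth-order residuals~\cite{tryp2018,star2018} or exact cancellation~\cite{timo2011}, but they rely on a level with no linear shift, which a polarizable Rydberg manifold generally lacks. Concatenated drives~\cite{cai2012} and pulse sequences for stored polaritons~\cite{shi2026} require time-dependent control.

Here we determine how far time-independent dressing can go when every level shifts. We give closed-form ladders that raise the order of the polariton loss from 2 to $2L$ for any number of levels $L$. We prove that this order is the highest possible, and that the signs of the shifts alone decide whether it can be reached. Finally, we bound the smallest loss at a fixed drive strength from both sides. All results are analytical and concern a single excitation.

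We take the cavity, atoms, and control laser of Ref.~\cite{ning2016}, and replace the Rydberg level by $L$ levels $\kt{1},\dots,\kt{L}$ coupled by dressing fields. In the rotating frame, with $\hbar=1$, these levels have the Hamiltonian
\begin{equation}
H(\delta)=V+\delta S,\qquad S=\mathrm{diag}(s_1,\dots,s_L).
\label{eq:H}
\end{equation}
The Hermitian matrix $V$ contains the dressing couplings and detunings. The static parameter $\delta$ takes the value $\delta_j$ at atom $j$, with $|\delta_j|\le\Delta$. For Stark broadening, $\delta$ measures the deviation of the squared field from its mean, and $s_k$ is a relative polarizability. We assume that every $s_k$ is nonzero, with $L_+$ positive and $L_-$ negative.

The control laser couples the intermediate state $\kt{e}$ to a unit vector $u$ in the Rydberg manifold. At frequency $\omega$, the photon amplitude $c$, the $\kt{e}$ amplitudes $p_j$, and the Rydberg amplitude vectors $r_j$ obey
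\begin{subequations}\label{eq:eom}
\begin{align}
(\omega-\delta_c+i\kappa/2)\,c&=\textstyle\sum_j g_jp_j/2+q,\label{eq:c}\\
(\omega+i\Gamma/2)\,p_j&=(g_jc+\Omega\,u^\dagger r_j)/2,\label{eq:p}\\
[\omega-H(\delta_j)+i\Lambda/2]\,r_j&=\Omega\,u\,p_j/2.\label{eq:r}
\end{align}
\end{subequations}
Here $\delta_c$ and $\kappa$ are the cavity detuning and linewidth, and $q$ is a weak probe. The real couplings $g_j$ define $G^2=\sum_jg_j^2$, and the diagonal matrix $\Lambda$ holds the Rydberg decay rates.

To isolate the inhomogeneous loss, we first set $\Lambda=0$ and probe at EIT resonance, $\omega=0$. Equation~(\ref{eq:r}) gives $r_j=-\frac{\Omega}{2}p_jH(\delta_j)^{-1}u$. The spontaneous emission rate of an atom per unit Rydberg population, $\Gamma|p_j|^2/\|r_j\|^2$, is therefore exactly
\begin{equation}
\gamma(\delta)=\frac{4\Gamma}{\Omega^2}\,h(\delta)^2,\qquad h(\delta)=\frac{1}{\|H(\delta)^{-1}u\|}.
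\label{eq:gamma}
\end{equation}
The loss rate $\gamma_R$ of the collective Rydberg state is the average of $\gamma(\delta_j)$ with weights $\|r_j\|^2$, and it sets the height of the transmission peak~\cite{si}. For one undressed level, $h=|\delta|$, which reproduces the quadratic law with $s_b=4$. We compare dressings through $\gmax=\sup_{|\delta|\le\Delta}\gamma(\delta)$, the worst case of $\gamma_R$ over all distributions of shifts within $\pm\Delta$.

If $H^{-1}u$ has a pole of order $m$ at $\delta=0$, then $\gmax$ scales as $\Delta^{2m}$. We find~\cite{si} that the largest order available from any $V$ and $u$ is
\begin{equation}
m_*=\min\{L,\;2\min(L_+,L_-)+1\}.
\label{eq:order}
\end{equation}
The magnitudes of the $s_k$ play no role. When all levels shift in the same direction, $m_*=1$, so no number of added levels improves the order found in Ref.~\cite{ning2016}. When $|L_+-L_-|\le1$, every added level gains two powers of $\Delta$.

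Reaching $m=L$ requires all $L$ roots of $\det H(\delta)$ to coincide at $\delta=0$, meaning that $S^{-1}V$ is nilpotent. Nearest-neighbor couplings suffice. For any frequency $\lambda>0$, set
\begin{equation}
V_{kk}=\lambda s_ka_k,\qquad V_{k,k+1}=\lambda\sqrt{b_ks_ks_{k+1}}.
\label{eq:ladder}
\end{equation}
The \emph{alternating ladder} has sensitivities of alternating sign and
\begin{equation}
a_k=L+1-2k,\qquad b_k=-k(L-k).
\label{eq:alt}
\end{equation}
The \emph{resonant ladder} has $L=2\ell+1$ levels with signs $++--++\cdots$, no detunings ($a_k=0$), and
\begin{equation}
(b_k)=(\ell,\,-1,\,\ell-1,\,-2,\,\dots,\,1,\,-\ell).
\label{eq:res}
\end{equation}
For arbitrary magnitudes $|s_k|$, both ladders satisfy $\det H(\delta)=\delta^L\det S$~\cite{si}. With the control laser on the first level, $u=\kt{1}$, it follows that
\begin{equation}
\gamma_R\le\frac{4\Gamma}{\Omega^2}\,\frac{|s_1s_L|\,\Delta^{2L}}{K^2\lambda^{2L-2}},
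\label{eq:main}
\end{equation}
where $K=(L-1)!$ for the alternating ladder and $K=\ell!$ for the resonant one. This bound is nonperturbative: it holds for every $\Delta$, every atom number, and every distribution of the $g_j$ and $\delta_j$. An alternating ladder built from $m_*$ of the available levels attains (\ref{eq:order}).

The shortest ladders are known. For $L=2$, Eq.~(\ref{eq:alt}) is the single-tone condition of Ref.~\cite{fink2021}. For $L=3$, Eq.~(\ref{eq:res}) gives the dressed dark state of Refs.~\cite{timo2011,ahar2013}, here with a sensitive middle level. Ladders with $L\ge4$ go beyond the cubic residuals of Refs.~\cite{boot2018,fink2021}.

The suppression carries over to the polariton lifetime. Suppose $V$ has a nondegenerate zero mode $d$, as both ladders do, and let $E(\delta)$ be the eigenvalue of $H(\delta)$ that vanishes at $\delta=0$. The control laser couples to $d$ with Rabi frequency $\Omega_D=\Omega|u^\dagger d|$, assumed nonzero, and the dark state rotation angle is $\theta=\tan^{-1}(G/\Omega_D)$. Let $\eta$ be the largest of $\Delta$, $|\delta_c|$, $\kappa$, and $\|\Lambda\|$, with the other parameters fixed. For small $\eta$, Eqs.~(\ref{eq:eom}) have exactly one eigenfrequency $\delta_D-i\gamma_D/2$ near zero, and~\cite{si}
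\begin{align}
\delta_D&=\delta_c\cos^2\theta+\avg{E}\sin^2\theta+O(\eta^2),\label{eq:deltaD}\\
\gamma_D&\simeq\kappa\cos^2\theta+\left[\gamma_0+\frac{4\Gamma}{\Omega_D^2}\avg{(E-\delta_D)^2}\right]\sin^2\theta.\label{eq:gammaD}
\end{align}
Averages over atoms have weights $g_j^2/G^2$, and $\gamma_0=d^\dagger\Lambda d$. The \emph{relative} error in (\ref{eq:gammaD}) is $O(\eta)$ whenever the Rydberg decay rates are comparable to one another. For $L=1$ and a uniform shift, these expressions reduce to Eqs.~(1) and (2) of Ref.~\cite{ning2016}. For the ladders,
\begin{equation}
|E(\delta)|=\frac{|\delta|^L}{ZK\lambda^{L-1}}\,[1+O(\delta)],
\label{eq:E}
\end{equation}
with the constant $Z$ given in Eq.~(\ref{eq:Z}). Tuning the cavity to $\delta_D=0$ thus leaves an inhomogeneous term in (\ref{eq:gammaD}) proportional to $\avg{\delta^{2L}}$.

As an example, take resonant ladders with $|s_k|=1$ and largest dressing Rabi frequency $\Omega_\mu=2\lambda\sqrt{\ell}$. For $L=3$, $5$, and $7$, Eq.~(\ref{eq:E}) gives $|E/\delta|=2x^2$, $8x^4$, and $36x^6$, where $x=\delta/\Omega_\mu$. At $x=0.1$ and equal $\Omega_D$, the leading-order loss is $4\times10^{-4}$, $6\times10^{-7}$, and $1\times10^{-9}$ times its undressed value. In practice, Rydberg decay and dressing errors set a floor. The resonant ladder keeps its order under microwave amplitude variations common to all tones, while a fractional error $\epsilon$ in the amplitude ratios restores $O(\epsilon^2)$ of the quadratic loss~\cite{si}.

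We next ask for the smallest loss at a given drive strength, allowing any coupling between the levels. Take $|s_k|=1$ and $|L_+-L_-|\le1$, and let $\gopt$ be the infimum of $\gmax$ over all $u$ and all $V$ with operator norm $\|V\|\le W$. For every $L$ and every $W\ge2\Delta$, we prove~\cite{si}
\begin{equation}
\left[\frac{\Delta/2}{W+\Delta}\right]^{2L-2}\!\le\frac{\gopt}{4\Gamma\Delta^2/\Omega^2}\le\left[\frac{\Delta/2}{W-\Delta}\right]^{2L-2}\!\!.
\label{eq:opt}
\end{equation}
The denominator in the middle is the undressed loss. The two bounds agree as $\Delta/W\to0$, which fixes both the power and the coefficient. Each additional level then reduces the optimal loss by a factor $(2W/\Delta)^2$, with no increase in $\|V\|$.

The dressing that achieves the upper bound has a simple interpretation. In a basis of superpositions of oppositely shifted levels, $\delta$ acts as a hopping amplitude. The drive supplies strong bonds that alternate with these weak ones, forming a Su-Schrieffer-Heeger chain~\cite{su1979}. The control laser addresses the edge state, whose energy is exponentially small in the chain length. Weak additional couplings spread the zeros of this energy across the interval $\pm\Delta$.

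In summary, the quadratic loss of cavity Rydberg polaritons is the first member of a hierarchy that extends to any order, with the exact limit given by (\ref{eq:order}). Our analysis assumes one source of inhomogeneity and a dressing that is static in a rotating frame. The limits (\ref{eq:order}) and (\ref{eq:opt}) do not apply to periodic driving, and the ladders do not remove laser frequency noise, which shifts all levels equally. Because (\ref{eq:gamma}) holds atom by atom, it applies equally in multimode cavities. The protected state is made entirely of Rydberg levels, and a natural next step is to calculate the interactions between the resulting polaritons.

\clearpage
\onecolumngrid
\section{Supplemental Material}

\section*{Dressing Details}

\subsection*{Ladder Couplings}
The characteristic polynomial of a tridiagonal matrix depends only on its diagonal entries and on the products of opposite off-diagonal entries. For the couplings (\ref{eq:ladder}), the matrix $S^{-1}V/\lambda$ has diagonal entries $a_k$ and products $b_k$. The stated sign patterns ensure $b_ks_ks_{k+1}>0$, so $V$ is real and symmetric. To prove $\det H=\delta^L\det S$, it suffices to exhibit one nilpotent tridiagonal matrix with the same $a_k$ and $b_k$.

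Let $P_\nu$ be the space of homogeneous polynomials of degree $\nu$ in two variables $x$ and $y$. Define $\mathcal A$ as multiplication by $x+y$, and $\mathcal B=\partial_x-\partial_y$. These operators commute, since $\mathcal B(x+y)=0$. Hence $(\mathcal{AB})^{\nu+1}=\mathcal A^{\nu+1}\mathcal B^{\nu+1}$ vanishes on $P_\nu$.

For the alternating ladder, consider $\mathcal{AB}$ on $P_{L-1}$, in the basis $f_k=x^{L-k}y^{k-1}$:
\begin{equation}
\mathcal{AB}f_k=(L+1-2k)f_k+(L-k)f_{k+1}-(k-1)f_{k-1}.
\end{equation}
This nilpotent matrix has the diagonal and products (\ref{eq:alt}). It is the spin matrix familiar from higher-order exceptional points~\cite{grae2008}. Here the non-Hermiticity comes from the signs in $S$, and $H$ itself is Hermitian.

For the resonant ladder, let $\mathcal T$ act on $P_\ell\oplus P_{\ell-1}$ as $\mathcal B$ on the first summand and as $\mathcal A$ on the second. Then $\mathcal T^2=\mathcal{AB}$ on both, so $\mathcal T$ is nilpotent. Order the basis as
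\begin{equation}
x^\ell,\quad x^{\ell-1},\quad x^{\ell-1}y,\quad x^{\ell-2}y,\quad\dots,\quad y^{\ell-1},\quad y^\ell .
\end{equation}
The matrix of $\mathcal T$ is tridiagonal with zero diagonal. The link between $x^{\ell-k}y^k$ and $x^{\ell-k-1}y^k$ has product $\ell-k$. The link between $x^{\ell-k-1}y^k$ and $x^{\ell-k-1}y^{k+1}$ has product $-(k+1)$. This is the sequence (\ref{eq:res}). Couplings of these magnitudes also occur in the finite oscillator model of Ref.~\cite{jafa2012}.

\subsection*{Loss in the Ladders}
A corner element of the inverse of a tridiagonal matrix equals, up to sign, the product of the entries along one off-diagonal divided by the determinant. With $K=\prod_k|b_k|^{1/2}$ and $\prod_{k=1}^{L-1}|s_ks_{k+1}|^{1/2}=|\det S|/|s_1s_L|^{1/2}$, this gives
\begin{equation}
\left|(H^{-1})_{L1}\right|=\frac{\prod_kV_{k,k+1}}{|\det H|}=\frac{K\lambda^{L-1}}{|s_1s_L|^{1/2}\,|\delta|^L}.
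\label{eq:corner}
\end{equation}
For $u=\kt1$ we have $\|H^{-1}u\|\ge|(H^{-1})_{L1}|$. Inserting this in (\ref{eq:gamma}) and averaging over atoms proves (\ref{eq:main}).

The simple ladders already give exponential suppression at bounded drive strength. In the alternating ladder with $|s_k|=1$, no Rabi frequency $2V_{k,k+1}$ or level offset $|V_{kk}|$ exceeds $\Omega_\mu=L\lambda$. Using $L!/L^L\ge e^{1-L}$, Eq.~(\ref{eq:main}) yields
\begin{equation}
\gamma_R\le\frac{4\Gamma\Delta^2}{\Omega^2}\left(\frac{e\Delta}{\Omega_\mu}\right)^{2L-2}.
\end{equation}

To obtain (\ref{eq:E}), we need the zero mode $d$. It is nondegenerate because $V$ is tridiagonal with nonzero couplings. The matrix $S^{-1}V/\lambda$ has right null vector $d$ and left null vector $Sd$. It is related to $\mathcal{AB}$ or $\mathcal T$ by a diagonal similarity, which preserves the products of corresponding components of the two null vectors. For $\mathcal{AB}$, the right null vector is $(x+y)^{L-1}$, and the left null vector is evaluation at $(x,y)=(1,-1)$. For $\mathcal T$, they are $(x+y)^\ell$ and the same evaluation on $P_\ell$. Normalizing $d$ gives
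\begin{equation}
\begin{aligned}
\text{alternating:}&\quad d_k^2=\frac{1}{Z|s_k|}\binom{L-1}{k-1},&Z&=\sum_{k=1}^{L}\frac{1}{|s_k|}\binom{L-1}{k-1},\\
\text{resonant:}&\quad d_{2k+1}^2=\frac{1}{Z|s_{2k+1}|}\binom{\ell}{k},\quad d_{2k}=0,\quad&Z&=\sum_{k=0}^{\ell}\frac{1}{|s_{2k+1}|}\binom{\ell}{k}.
\end{aligned}
\label{eq:Z}
\end{equation}
In both cases $|d_1d_L|\,|s_1s_L|^{1/2}=1/Z$. Near $\delta=0$, the spectral decomposition of $H$ gives $(H^{-1})_{L1}=[d_Ld_1+O(\delta)]/E(\delta)$. Comparison with (\ref{eq:corner}) proves (\ref{eq:E}). The same decomposition gives $h=|E|\,[1+O(\delta)]/|u^\dagger d|$, so the control laser may address any level on which $d$ is nonzero without changing the order.

\subsection*{Dressing Errors}
Let an arbitrary matrix $X$ be added to $H(\delta)$. It may describe coupling errors, nonlinear level shifts, a probe detuning, or decay ($X=-i\Lambda/2$). Let $d(\delta)$ be the normalized eigenvector of $H(\delta)$ with eigenvalue $E(\delta)$. Projecting $(H+X)r=-\Omega up/2$ onto $d(\delta)$ gives
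\begin{equation}
\frac{\Gamma|p|^2}{\|r\|^2}\le\frac{4\Gamma\,\big(|E(\delta)|+\|X\|\big)^2}{\Omega^2\,|u^\dagger d(\delta)|^2}.
\end{equation}
Errors therefore add to the residual energy, with no singular amplification from the nilpotent structure.

The resonant ladder is more robust than this bound suggests. For any amplitudes, $V$ maps the $\ell+1$ odd levels into the $\ell$ even ones, so it keeps an exact zero mode. Amplitude errors alone do not shift the protected state. An error common to all tones only rescales $\lambda$, and (\ref{eq:main}) remains valid with the smallest $\lambda$ in the cloud.

Errors of size $\epsilon$ in the amplitude ratios change $d$ by $O(\epsilon)$. The slope $E'(0)=d^\dagger Sd$, ideally zero, then becomes $O(\epsilon)$. For $L=3$ and $|s_k|=1$, its magnitude is $|V_{12}^2-V_{23}^2|/(V_{12}^2+V_{23}^2)\approx\epsilon$. A 1\% mismatch thus leaves $10^{-4}$ of the undressed loss. Longer ladders are useful when $|E/\delta|$ for the shorter ladder exceeds $\epsilon$.

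\subsection*{Choice of Levels}
Rydberg levels with both signs of polarizability exist in the alkali atoms. In Rb, the $38D_{5/2}$, $|m_j|=1/2$ level shifts oppositely to $40S$~\cite{ning2016}. In Cs, the $D$ levels used in Ref.~\cite{boot2018} shift oppositely to the nearby $S$ and $P$ levels. A sequence $D$--$P$--$D$--$P\cdots$ can then form an alternating ladder with one-photon links, and $S$--$P$--$D$ can form the three-level resonant ladder. Longer resonant ladders need adjacent levels of each sign, which may require two-photon links. Microwave ladders of several Rydberg levels with individually set couplings have been demonstrated~\cite{kanu2022}.

The model (\ref{eq:H}) assumes a fixed field direction, quadratic Stark shifts, and the rotating wave approximation. A design for specific states must also account for spectator levels, which we have not done. The dressing that attains (\ref{eq:opt}) uses couplings beyond nearest neighbors and serves as a benchmark.

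\section*{Supporting Theory}

\subsection*{Loss Rate and Transmission}
Set $\omega=0$ and $\Lambda=0$, and define $\gamma_R=\Gamma\sum_j|p_j|^2/\sum_j\|r_j\|^2$. By (\ref{eq:gamma}), this is the weighted average used in the main text. Since $S$ is invertible, $H(\delta)$ is singular for at most $L$ values of $\delta$. In all of our designs, the null vector at such a value overlaps $u$. Equation~(\ref{eq:r}) then forces $p_j=0$, consistent with $h=0$. Our lower bounds use only nonsingular values.

Write the atomic term in (\ref{eq:c}) as $\Sigma c$, with $\Sigma=\sum_jg_jp_j/(2c)$. Equation~(\ref{eq:r}) shows that $p_j^*u^\dagger r_j$ is real. Multiplying (\ref{eq:p}) by $p_j^*$ and taking the imaginary part gives
\begin{equation}
-2\,\mathrm{Im}\,\Sigma=\Gamma\sum_j|p_j|^2/|c|^2=\gamma_RR,\qquad R=\sum_j\|r_j\|^2/|c|^2.
\end{equation}
With the cavity tuned to $\delta_c=-\mathrm{Re}\,\Sigma$, the transmission relative to the resonant empty cavity is exactly
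\begin{equation}
T/T_0=(1+\gamma_RR/\kappa)^{-2}.
\end{equation}
For weak broadening and a nondegenerate zero mode, $R\to\tan^2\theta$. This matches the peak-height formula from which Ref.~\cite{ning2016} extracts $\gamma_R$, in the limit $\gamma_R\Gamma\ll\Omega^2$.

\subsection*{Highest Order of Suppression}
We prove that $m\le m_*$ for every Hermitian $V$ and every $u$. The argument uses the standard relation between Jordan chains and indefinite inner products~\cite{gohb2005}.

The vector $H(\delta)^{-1}u$ is a rational function of $\delta$. If it has a pole of order $m\ge1$ at zero, then $\delta^mH^{-1}u=\sum_{k\ge0}\delta^k\psi_k$ with $\psi_0\ne0$. Applying $V+\delta S$ and comparing powers of $\delta$ gives
\begin{equation}
V\psi_0=0,\qquad V\psi_k=-S\psi_{k-1}\quad(1\le k\le m-1).
\label{eq:chain}
\end{equation}
The vectors $\psi_0,\dots,\psi_{m-1}$ form a Jordan chain of $-S^{-1}V$. They are therefore linearly independent, and $m\le L$.

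Now let $j+k\le m-2$. For $j\ge1$, Eq.~(\ref{eq:chain}) and the Hermiticity of $V$ give
\begin{equation}
\psi_j^\dagger S\psi_k=-\psi_j^\dagger V\psi_{k+1}=\psi_{j-1}^\dagger S\psi_{k+1}.
\end{equation}
Repeating this step, we obtain
\begin{equation}
\psi_j^\dagger S\psi_k=\psi_0^\dagger S\psi_{j+k}=-\psi_0^\dagger V\psi_{j+k+1}=0.
\end{equation}
The form $\psi^\dagger S\psi$ thus vanishes on the span of the first $\lfloor m/2\rfloor$ vectors. That span contains no nonzero vector supported only on the positive levels, so its dimension is at most $L_-$. Likewise, it is at most $L_+$. Hence $m\le2\min(L_+,L_-)+1$.

Conversely, one can always select $m_*$ levels and order them with alternating signs. Couple these as in (\ref{eq:alt}) and leave the rest uncoupled. Equation~(\ref{eq:corner}) then gives a pole of order $m_*$, which completes the proof of (\ref{eq:order}).

\subsection*{Smallest Loss at Fixed Drive Strength}
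We first prove the lower bound in (\ref{eq:opt}). For $|\delta|\le\Delta$, every eigenvalue of $H$ has magnitude at most $W+\Delta$. Since $h$ is at least the smallest of these magnitudes,
\begin{equation}
h(\delta)\ge\frac{|\det H(\delta)|}{(W+\Delta)^{L-1}}.
\end{equation}
The determinant is a real polynomial of degree $L$ with leading coefficient $\pm1$. By Chebyshev's theorem, its magnitude reaches at least $2^{1-L}\Delta^L$ somewhere on $[-\Delta,\Delta]$. At that point $h\ge\Delta\,[\Delta/(2W+2\Delta)]^{L-1}$, as required.

For the upper bound, we use the following result~\cite{hoch1974,debo1978}. Given $L$ distinct real numbers, there is exactly one real symmetric tridiagonal matrix with positive off-diagonal entries that has these eigenvalues and is invariant under reversal of the site order.

Let $J$ be this matrix for the eigenvalues $\Delta\cos[(2k-1)\pi/2L]$, $k=1,\dots,L$. These are the zeros of $T_L(\delta/\Delta)$, where $T_L$ is the Chebyshev polynomial. Negating the diagonal of $J$ negates its spectrum, which is symmetric, so uniqueness forces the diagonal to vanish. The off-diagonal entries satisfy $\beta_k=\beta_{L-k}$ and $0<\beta_k\le\|J\|\le\Delta$.

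Let $F$ be the matrix that reverses the site order. Its eigenvalues are $\pm1$, with multiplicities differing by at most one. In a suitable orthonormal basis we therefore have $S=F$, after replacing $\delta$ by $-\delta$ if necessary. In this basis, set $w=W-\Delta$ and define a tridiagonal matrix $M$ with zero diagonal by
\begin{equation}
M_{k,k+1}=w,\qquad M_{k+1,k}=\beta_k^2/w.
\end{equation}
We choose $V=FM$ and take $u$ to be the first basis vector. The condition $\beta_k=\beta_{L-k}$ makes $V$ real and symmetric. Since $w\ge\Delta$, we also have $\|V\|\le w+\Delta^2/w\le W$.

The matrices $M$ and $J$ have the same off-diagonal products, so $\det(\delta+M)=2^{1-L}\Delta^LT_L(\delta/\Delta)$. From $H=F(\delta+M)$, the vector $H^{-1}u$ is the last column of $(\delta+M)^{-1}$. Its first entry has magnitude $w^{L-1}/|\det(\delta+M)|$. Because $|T_L|\le1$ on $[-1,1]$,
\begin{equation}
h(\delta)\le\Delta\left(\frac{\Delta}{2w}\right)^{L-1}\qquad\text{for }|\delta|\le\Delta,
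\end{equation}
which proves the upper bound. If the small entries $\beta_k^2/w$ are dropped, $H$ links the sites in the order $1,L,2,L-1,\dots$ with alternating amplitudes $\delta$ and $w$. This is the chain described in the main text.

\subsection*{Dark Polariton Energy and Linewidth}
We derive (\ref{eq:deltaD}) and (\ref{eq:gammaD}), choosing the phase of $d$ so that $u^\dagger d>0$. All error constants below are independent of the number of atoms at fixed $G$. Equations~(\ref{eq:p}) and (\ref{eq:r}) read
\begin{equation}
(\omega-A_j)\begin{pmatrix}p_j\\r_j\end{pmatrix}=\frac{g_jc}{2}\begin{pmatrix}1\\0\end{pmatrix},\qquad
A_j=\begin{pmatrix}-i\Gamma/2&\Omega u^\dagger/2\\ \Omega u/2&H(\delta_j)-i\Lambda/2\end{pmatrix}.
\label{eq:A}
\end{equation}
At $\eta=0$, the matrix $A_j$ is invertible. Indeed, for a null vector $(p,r)$, the imaginary part of the expectation value of $A_j$ gives $p=0$. Then $Vr=0$ and $u^\dagger r=0$, which force $r=0$. Consequently, $(\omega-A_j)^{-1}$ is analytic and uniformly bounded for small $\omega$ and $\eta$.

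Every eigenmode near $\omega=0$ therefore has $c\neq0$, and its frequency is a zero of $f(\omega)=\omega-\delta_c+i\kappa/2-\Sigma(\omega)$. At $\eta=0$,
\begin{equation}
\Sigma(\omega)=\frac{G^2/4}{\omega+i\Gamma/2-\frac{\Omega^2}{4}u^\dagger(\omega-V)^{-1}u}=-\omega\tan^2\theta+O(\omega^2).
\end{equation}
Thus $f=\omega/\cos^2\theta+O(\omega^2)+O(\eta)$. By Rouch\'e's theorem, $f$ has exactly one zero $\omega_D=\delta_D-i\gamma_D/2$ in a small fixed disk, and $\omega_D=O(\eta)$.

At $\omega=\eta=0$, the solution of (\ref{eq:A}) is $p_j=0$ and $r_j=-g_jc\,d/\Omega_D$. At $\omega_D$ we therefore have $r_j=-g_jc\,[d+O(\eta)]/\Omega_D$. Projecting (\ref{eq:r}) onto the exact eigenvector $d(\delta_j)=d+O(\eta)$ gives
\begin{equation}
p_j=-\frac{2g_jc}{\Omega_D^2}\,[1+O(\eta)]\left[\omega_D-E(\delta_j)+\frac{i\gamma_0}{2}+O(\eta\|\Lambda\|)\right].
\label{eq:pj}
\end{equation}
Inserting this in $f(\omega_D)=0$ and taking the real part proves (\ref{eq:deltaD}). Since $\omega_D$ depends continuously on $\delta_c$, Eq.~(\ref{eq:deltaD}) also shows that a cavity detuning of the order of the other small parameters sets $\delta_D$ exactly to zero.

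The imaginary part of the same equation would carry an absolute error $O(\eta^2)$, which would hide the high-order loss. We instead use the exact balance of probability in an eigenmode,
\begin{equation}
\gamma_D\Big(|c|^2+\sum_j|p_j|^2+\sum_j\|r_j\|^2\Big)=\kappa|c|^2+\sum_jr_j^\dagger\Lambda r_j+\Gamma\sum_j|p_j|^2.
\label{eq:balance}
\end{equation}
The norm on the left is $|c|^2[1+O(\eta)]/\cos^2\theta$. The Rydberg decay term on the right is $|c|^2\tan^2\theta\,[\gamma_0+O(\eta\|\Lambda\|)]$. Since $\delta_D$, $E$, $\gamma_D$, and $\|\Lambda\|$ are all $O(\eta)$, Eq.~(\ref{eq:pj}) gives
\begin{equation}
\Gamma\sum_j|p_j|^2=|c|^2\tan^2\theta\,\frac{4\Gamma}{\Omega_D^2}\Big\{\avg{(E-\delta_D)^2}[1+O(\eta)]+O(\eta)\,(\gamma_D+\|\Lambda\|)\Big\}.
\end{equation}
Substituting in (\ref{eq:balance}) and moving the $O(\eta)\gamma_D$ term to the left, we obtain
\begin{equation}
\gamma_D=\left\{\kappa\cos^2\theta+\left[\gamma_0+\frac{4\Gamma}{\Omega_D^2}\avg{(E-\delta_D)^2}\right]\sin^2\theta\right\}[1+O(\eta)]+O(\eta\|\Lambda\|).
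\end{equation}
When $\|\Lambda\|$ is at most a fixed multiple of $\gamma_0$, the last term is absorbed into the relative error, which proves (\ref{eq:gammaD}).

As a check, take $L=1$ and a uniform shift $E=\delta_R$. Then $\delta_D-\delta_R\approx(\delta_c-\delta_R)\cos^2\theta$, and the last term of (\ref{eq:gammaD}) becomes $4\Omega^2G^2\Gamma(\delta_c-\delta_R)^2/(\Omega^2+G^2)^3$, in agreement with Ref.~\cite{ning2016}.

\end{document}
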